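\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\br[1]{\left\langle#1\right\rangle}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\G{\mathcal{G}}
\newcommand\N{\mathcal{N}}
\newcommand\D{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}

\title{Path regularity and Maximal inequalities for stochastic convolutions with arbitrary semigroups, driven by subordinated Brownian and L\'evy noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the paths of stochastic convolutions in a separable Hilbert space when the semigroup is only assumed to be strongly continuous. For a cylindrical Wiener process subordinated to an $\alpha$--stable subordinator, $\alpha\in(\frac12,1]$, we prove that a c\`adl\`ag modification exists if the integrand is of class $L^{2\alpha}\log^\theta L$ in time with $\theta>2\alpha-1$. For every $\theta<2\alpha-1$ the paths can be unbounded, even if the semigroup is analytic. The case $\alpha=1$ is the Wiener one, and gives a negative answer to the question whether every square integrable integrand produces a continuous convolution. The positive result follows from a Burkholder--type inequality for time--changed martingales, which also provides c\`adl\`ag solutions of L\'evy--driven equations with no contractivity assumption. Finally, we show that an analytic semigroup and its adjoint both satisfy the classical maximal inequality exactly when the semigroup is quasi--contractive in an equivalent Hilbert norm.
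\end{abstract}

\end{frontmatter}

\section{Introduction}
This paper is about the trajectories of the stochastic convolution
\begin{equation}\label{conv}
Z_t=\int_0^te^{(t-s)A}\Phi_s\,dW_{L_s},\quad t\in[0,T].
\end{equation}
Here $A$ generates a $C_0$--semigroup on a separable Hilbert space $H$, $W$ is a cylindrical Wiener process, $L$ is an independent $\alpha$--stable subordinator, and $\Phi$ is a predictable process of Hilbert--Schmidt operators. We include the value $\alpha=1$, by which we mean $L_t=t$. Each $Z_t$ is well defined as soon as $\int_0^T\norm{\Phi_s}^{2\alpha}ds<\infty$ a.s. We ask when these random variables can be chosen so as to form a c\`adl\`ag process, if nothing is known about the semigroup beyond strong continuity. We ask the same for general martingale and L\'evy noises.

The literature offers two methods. The first one needs the semigroup to be quasi--contractive, that is, $\norm{e^{tA}}\le e^{\omega t}$ for some $\omega$, possibly in an equivalent Hilbert norm. It goes back to Kotelenez \cite{Kot}, covers all square integrable martingales, and yields for the Wiener noise
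\begin{equation}\label{classical}
\E\Big[\sup_{t\le T}\norm{Z_t}^2\Big]\le C\,\E\int_0^T\norm{\Phi_s}^2ds.
\end{equation}
We refer to \cite{HS,MPR,ZBH} for its developments. The results of \cite{VW,DMN} assume a bounded $H^\infty$--calculus, which in a Hilbert space again means contractivity in an equivalent norm \cite{LM}. The second method is the factorization of \cite{DKZ,DZ}. It works for every semigroup, but needs a continuous noise and $\Phi\in L^r(0,T)$ for some $r>2$.

Two problems are left open by these methods. The first is whether, for a Wiener noise and an arbitrary semigroup, every $\Phi\in L^2(0,T)$ gives a continuous convolution satisfying \eqref{classical}; see the survey \cite{NV}. The second is whether a noise with jumps gives c\`adl\`ag paths in $H$ for an arbitrary semigroup. As far as we know, this has not been decided even for Ornstein--Uhlenbeck processes driven by an $H$--valued L\'evy process; see \cite{PZbook,PZ} for the available results, and \cite{BGIPPZ} for the irregularity caused by a noise which does not live in $H$. We answer the first question in the negative and the second in the affirmative. We also locate the border between regular and unbounded paths: for $\alpha\in(\frac12,1]$, the condition
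\[
\int_0^T\norm{\Phi_s}^{2\alpha}\log^\theta(e+\norm{\Phi_s})\,ds<\infty\quad\text{a.s.}
\]
is sufficient for every semigroup if $\theta>2\alpha-1$, and is not if $\theta<2\alpha-1$. The value $\theta=2\alpha-1$ is not decided here.

Our starting point is the device used by Bondi \cite{Bondi}, following Zhang \cite{Z}, to obtain derivative formulas for the noise $W_L$: one conditions on $L$ and then changes time deterministically. Applied to \eqref{conv}, it removes the jumps. What remains is a Wiener convolution for a family of operators which is bounded and multiplicative, but has no continuity in time. This suggests that the paths depend less on the continuity of the noise than on the existence of a clock, \emph{known in advance}, which controls its quadratic variation. Our maximal inequality confirms this. Our counterexample shows that a clock which reacts to the noise is not enough.

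In Section \ref{sec1} we prove the maximal inequality for a general clock (Theorem \ref{clock}). We apply it to L\'evy noises in Corollary \ref{levy}, and to \eqref{conv}, by freezing the subordinator, in Theorem \ref{sub}. The proof uses the dyadic decompositions of Rademacher--Menshov and Tandori (see \cite{KS}), an exponential supermartingale of Pinelis \cite{Pin}, and Burkholder's good--$\lambda$ method \cite{Bur}. Section \ref{sec2} deals with optimality. Theorem \ref{counter} constructs a convolution with unbounded paths. Its semigroup is a multiplier on Babenko's conditional basis \cite{Bab}, a type of example familiar from \cite{BC,LM}. Theorem \ref{analytic} then shows that, among analytic semigroups, quasi--contractivity is necessary for \eqref{classical} to hold for both $A$ and $A^*$. Each section ends with an example.

\section{Stochastic Convolutions and Maximal Inequalities}\label{sec1}
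Let $H,U$ be separable Hilbert spaces, let $A$ generate a $C_0$--semigroup on $H$, fix $T>0$, and put $K\coloneqq\sup_{t\le T}\norm{e^{tA}}$. We also fix $\rho>1$ and set
\[
\Psi(x)\coloneqq x\log^\rho(e+x),\quad x\ge0.
\]
Unless otherwise stated, the constants $C$ of this section depend only on $K$, on $\rho$ and on the exponent $p$, when there is one.

\subsection{Time change known in advance}
Consider a filtration $(\G_u)_{u\ge0}$ satisfying the usual hypotheses. A \emph{clock} is a process $(\ell_t)_{t\in[0,T]}$ with nondecreasing, c\`adl\`ag paths, such that $\ell_0=0<\ell_T$ and every $\ell_t$ is $\G_0$--measurable. Thus a clock is deterministic once we condition on $\G_0$. Its inverse $\gamma_u\coloneqq\inf\{t:\ell_t\ge u\}$, $0\le u\le\ell_T$, satisfies $\gamma_u\le t$ if and only if $u\le\ell_t$.

Let $M$ be an $H$--valued, c\`adl\`ag, locally square integrable $(\G_u)$--martingale with $M_0=0$. We write $[M]$ for its scalar quadratic variation and $\br M$ for the compensator of $[M]$, and we suppose that
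\[
\br M_u=\int_0^ua_v\,dv
\]
for a predictable process $a\ge0$. We use the following standard facts \cite{Met,PZbook}. There is a predictable process $q$ of nonnegative operators with $\tr q=a$ such that, for every bounded, strongly predictable, operator--valued $V$, the integral $\int V\,dM$ has jumps $V\Delta M$ and bracket density $\tr(VqV^*)\le\norm V^2a$.

The convolution driven by the time--changed martingale $M_\ell=(M_{\ell_t})_t$ is
\begin{equation}\label{Zdef}
Z_t=\int_0^te^{(t-s)A}\,dM_{\ell_s}\coloneqq\int_0^{\ell_t}e^{(t-\gamma_u)A}\,dM_u,\quad t\in[0,T].
\end{equation}
We measure the size of $M$ by the random Orlicz norm $\N(M)\ge0$ given by
\[
\N(M)^2\coloneqq\inf\Big\{\lambda>0:\int_0^{\ell_T}\Psi\Big(\frac{\ell_Ta_u}{\lambda}\Big)du\le\ell_T\Big\}.
\]
Since $x\le\Psi(x)\le C_r(x+x^r)$ for $1<r<\infty$, we have
\begin{equation}\label{orlicz}
\br M_{\ell_T}\le\N(M)^2\le C_r\,\ell_T^{1-1/r}\norm a_{L^r(0,\ell_T)},\quad 1<r\le\infty.
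\end{equation}
Replacing $M_u,\G_u,\ell$ by $M_{\ell_Tu},\G_{\ell_Tu},\ell/\ell_T$ changes neither $Z$ nor $\N(M)$. Hence, in the proofs of this subsection, we assume $\ell_T=1$.

We begin with a variant of an inequality of Pinelis \cite{Pin}. The point is that the error term $\xi$ has a small mean when the martingale is small.

\begin{lemma}\label{exp}
Let $m$ be an $H$--valued, square integrable martingale on $[0,1]$ with $m_0=0$, continuous bracket and $\norm{\Delta m}\le b$ for a constant $b>0$. Then there is a random variable $\xi\ge0$ such that
\[
\norm{m_1}\le b\log(2+2\xi)+\frac2b\br m_1,\qquad\E[\xi]\le\frac2{b^2}\,\E\br m_1.
\]
\end{lemma}
\begin{proof}
By scaling, take $b=1$. The function $f(y)\coloneqq\cosh\norm y$ is smooth, with $0\le D^2f(y)\le f(y)\,\mathrm{Id}$. Hence
\[
f(y+h)-f(y)-Df(y)h\le\tfrac e2f(y)\norm h^2,\quad\norm h\le1.
\]
By It\^o's formula, $f(m)-2\int f(m_-)\,d[m]$ is a local martingale minus an increasing process. The same is true with $\br m$ in place of $[m]$. Therefore $f(m)e^{-2\br m}$ is a nonnegative local supermartingale starting at $1$. Setting $\xi\coloneqq(f(m_1)-1)e^{-2\br m_1}$, we get
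\[
\E[\xi]\le1-\E\big[e^{-2\br m_1}\big]\le2\,\E\br m_1,\qquad e^{\norm{m_1}}\le2f(m_1)\le2(1+\xi)e^{2\br m_1}.\qedhere
\]
\end{proof}

In the new time scale the semigroup becomes the family $V(u,v)\coloneqq e^{(\gamma_u-\gamma_v)A}$, $0\le v\le u\le1$. It is $\G_0$--measurable, bounded by $K$, and satisfies $V(u,v)V(v,w)=V(u,w)$. Let $\D_l$ be the set of the dyadic intervals $(i2^{-l},(i+1)2^{-l}]\subset(0,1]$, $l\ge0$. For an interval $I$ we write
\[
a(I)\coloneqq\int_Ia_v\,dv,\qquad Y(I)\coloneqq\int_IV(\sup I,v)\,dM_v,
\]
and we put $Y^*\coloneqq\sup\{\norm{Y((0,u])}:u\in(0,1]\text{ dyadic}\}$.

The binary expansion of a dyadic $u$ splits $(0,u]$ into disjoint intervals $I_l\in\D_l$, at most one for each $l$; we set $I_l=\emptyset$ for the missing generations. For every $i\ge1$, the set $\bigcup_{l\ge i}I_l$ is contained in a single interval of $\D_{i-1}$. By multiplicativity,
\begin{equation}\label{chain}
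\norm{Y((0,u])}=\Big\|\sum_lV(u,\sup I_l)\,Y(I_l)\Big\|\le K\sum_l\norm{Y(I_l)}.
\end{equation}
Notice that the constant $K$ appears only once, whatever the number of intervals.

We also need to truncate the jumps. For $b>0$, let $M^b$ be $M$ minus the compensated sum of its jumps of norm larger than $b$. As $\br M$ is continuous, $M$ does not jump at predictable times, so the compensators involved are continuous. Thus $\norm{\Delta M^b}\le b$, and the bracket density of $M^b$ is at most $a$. A removed jump satisfies $\norm{\Delta M}\le\norm{\Delta M}^2/b$ and $1\le\norm{\Delta M}^2/b^2$. Consequently, on an interval $I$:
\begin{itemize}
\item the compensator of the sum of the removed jumps has variation at most $a(I)/b$;
\item the compensator of their number is at most $a(I)/b^2$.
\end{itemize}
Likewise, the variation of $M-M^b$ on $[0,1]$ has mean at most $2\,\E\br M_1/b$.

\begin{lemma}\label{dyadic}
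Suppose that $\ell_T=1$, $\E\br M_1\le1$ and $a\le2^n$ for an integer $n\ge1$. Then
\[
\E[Y^*]\le C\sqrt n\,\log(2+n).
\]
\end{lemma}
\begin{proof}
Put $b\coloneqq n^{-1/2}$. The martingale $M-M^b$ contributes at most $2K\sqrt n$ to $\E[Y^*]$, so we may assume $\norm{\Delta M}\le b$. Define the thresholds
\[
b_l\coloneqq b\quad\text{for }l\le4n,\qquad b_l\coloneqq b\,2^{-(l-4n)/4}\quad\text{for }l>4n.
\]
For $I\in\D_l$ write $Y(I)=Y'(I)+Y''(I)$, where $Y'(I)$ is the integral with respect to $M^{b_l}$. Note that $Y''(I)=0$ if $l\le4n$. Lemma \ref{exp}, applied with the bound $Kb_l$ for the jumps, gives random variables $\xi_I\ge0$ with
\begin{equation}\label{Yprime}
\norm{Y'(I)}\le Kb_l\log(2+2\xi_I)+\frac{2K}{b_l}\,a(I),\qquad\E\sum_{I\in\D_l}\xi_I\le\frac2{b_l^2}.
\end{equation}
We bound the sum in \eqref{chain} in three parts, each time by a random variable which does not depend on $u$.

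First consider $l\le4n$, and let $\Xi$ be the sum of all the $\xi_I$ of these generations. Then $\E[\Xi]\le2n(4n+1)$. Since the intervals $I_l$ are disjoint,
\[
\sum_{l\le4n}\norm{Y(I_l)}\le K(4n+1)\,b\log(2+2\Xi)+\frac{2K}b\br M_1.
\]
By Jensen's inequality, the right--hand side has mean at most $C\sqrt n\log(2+n)$.

Next let $l=4n+j$ with $j\ge1$. For $I\in\D_l$ we have
\begin{equation}\label{small}
a(I)\le2^{-3n-j}\le n^{-1}2^{-j/2}=b_l^2.
\end{equation}
Hence \eqref{Yprime} and Jensen's inequality give
\[
\sum_{l>4n}\E\Big[\max_{I\in\D_l}\norm{Y'(I)}\Big]\le K\sum_{l>4n}b_l\big(\log(2+4b_l^{-2})+2\big)\le C.
\]

It remains to treat $Y''$. By \eqref{small}, the compensator contributes at most $Ka(I_l)/b_l\le Kb_l$ to $\norm{Y''(I_l)}$, and $\sum_{l>4n}b_l\le C$. The jumps contribute at most $K$ times
\[
J\coloneqq\sum_{l>4n}\sum_{v\in I_l}\norm{\Delta M_v}1_{\{\norm{\Delta M_v}>b_l\}}.
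\]
Every jump satisfies $b_i<\norm{\Delta M_v}\le b_{i-1}$ for exactly one $i>4n$. It is counted in $J$ at most once, and only if $v\in\bigcup_{l\ge i}I_l$. Denoting by $\nu_i(I)$ the number of jumps in $I$ of norm larger than $b_i$, we obtain
\[
J\le\sum_{i>4n}b_{i-1}\max_{I\in\D_{i-1}}\nu_i(I).
\]
For $I\in\D_{i-1}$, the compensator of $\nu_i(I)$ is at most $2$ by \eqref{small}. If $\nu$ is a counting process with continuous compensator $\hat\nu$, then $e^{\nu-(e-1)\hat\nu}$ is a local martingale. So $\E[e^{\nu_i(I)}]\le e^4$, and
\[
\E\Big[\max_{I\in\D_{i-1}}\nu_i(I)\Big]\le\log\big(2^{i-1}e^4\big)\le i+4.
\]
Since $\sum_{i>4n}b_{i-1}(i+4)\le C\sqrt n$, the lemma follows.
\end{proof}

The basic result of this section is the following.

\begin{theorem}\label{clock}
Let $\ell$ be a clock and assume that
\begin{equation}\label{H1}\tag{i}
\int_0^{\ell_T}a_u\log^\rho(e+a_u)\,du<\infty\quad\text{a.s., for some }\rho>1.
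\end{equation}
Then the process $Z$ in \eqref{Zdef} has a c\`adl\`ag modification, whose jumps are those of $M_\ell$. For every $p>0$,
\begin{equation}\label{max}
\E\Big[\sup_{t\le T}\norm{Z_t}^p\Big]\le C\,\E\Big[\N(M)^p+\sup_{t\le T}\norm{\Delta(M_\ell)_t}^p\Big].
\end{equation}
\end{theorem}
\begin{proof}
We first show that, for every countable set $D\subset[0,T]$ and every constant $\lambda>0$,
\begin{equation}\label{L1}
\N(M)\le\lambda\ \text{ a.s.}\quad\Longrightarrow\quad\E\Big[\sup_{t\in D}\norm{Z_t}\Big]\le C\lambda.
\end{equation}
By homogeneity take $\lambda=1$, so that $\int_0^1\Psi(a_u)\,du\le1$. Consider the predictable sets
\[
E_0\coloneqq\{a\le2\},\qquad E_k\coloneqq\big\{2^{2^{k-1}}<a\le2^{2^k}\big\},\quad k\ge1.
\]
On $E_k$ we have $\log(e+a)\ge2^{k-2}$. Hence the total bracket of $\int1_{E_k}dM$ is at most $\mu_k\coloneqq2^{-(k-2)\rho}$. After division by $\sqrt{\mu_k}$, this martingale satisfies the assumptions of Lemma \ref{dyadic} with $n=\lceil(1+\rho)2^k\rceil$. Summing over $k$, and using $\rho>1$,
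\[
\E[Y^*]\le C\sum_{k\ge0}2^{-k\rho/2}\,2^{k/2}(k+1)\le C.
\]
For fixed $t$, put $u_m\coloneqq2^{-m}\lfloor2^m\ell_t\rfloor$. Then
\[
Z_t=e^{(t-\gamma_{u_m})A}\,Y((0,u_m])+\int_{u_m}^{\ell_t}e^{(t-\gamma_u)A}\,dM_u,
\]
and the last term tends to $0$ in probability. So $\norm{Z_t}\le KY^*$ a.s., which proves \eqref{L1}.

For a general $M$, introduce the stopping time
\[
\tau_\lambda\coloneqq\inf\Big\{u:\int_0^u\Psi(a_v/\lambda^2)\,dv>1\Big\}\wedge1.
\]
The martingale stopped at $\tau_\lambda$ satisfies the assumption in \eqref{L1}, and $\tau_\lambda=1$ on $\{\N(M)\le\lambda\}$. Therefore
\begin{equation}\label{weak}
\PP\Big(\sup_{t\in D}\norm{Z_t}>x\Big)\le\frac{C\lambda}x+\PP(\N(M)>\lambda),\quad x,\lambda>0.
\end{equation}

We now construct the modification. For large $n$, the operators $J_n\coloneqq n(n-A)^{-1}$ are uniformly bounded and converge strongly to the identity. Moreover $e^{(t-\gamma_u)A}J_n=J_n+\int_{\gamma_u}^te^{(t-s)A}AJ_n\,ds$. By the stochastic Fubini theorem, the convolution $J_nZ$ of $J_nM$ has the c\`adl\`ag modification
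\begin{equation}\label{yosida}
Z^n_t\coloneqq J_nM_{\ell_t}+\int_0^te^{(t-s)A}AJ_nM_{\ell_s}\,ds.
\end{equation}
The bracket density of $(J_n-J_m)M$ is $\tr[(J_n-J_m)q(J_n-J_m)^*]$. It is bounded by a fixed multiple of $a$ and tends to $0$ as $n,m\to\infty$. By Hypothesis \eqref{H1} and dominated convergence, $\N((J_n-J_m)M)\to0$ a.s. Then \eqref{weak} shows that $(Z^n)_n$ converges in probability, uniformly on $[0,T]$. The limit is a c\`adl\`ag modification of $Z$, which we still call $Z$. Since $\Delta Z^n=J_n\Delta M_\ell$, we have $\Delta Z=\Delta M_\ell$.

Finally we prove \eqref{max}. Set $Z^*\coloneqq\sup_t\norm{Z_t}$ and $R\coloneqq\N(M)\vee\sup_t\norm{\Delta Z_t}$. Fix $x>0$ and $\delta\in(0,1]$, and put
\[
F\coloneqq\{Z^*>x\},\qquad\sigma\coloneqq\inf\{t\le T:\norm{Z_t}>x\}.
\]
Let $\sigma'\coloneqq\ell_\sigma$ on $F$ and $\sigma'\coloneqq1$ elsewhere. The process $Z$ is adapted to $(\G_{\ell_t})_t$, and for $u\le1$ the event $\{\sigma'<u\}$ is the union of the events $\{\sigma<t,\ \ell_t<u\}$ over the rational $t<T$. Hence $\sigma'$ is a stopping time, and $F\in\G_{\sigma'}$.

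Let $Z'$ be the c\`adl\`ag convolution of $M'\coloneqq\int1_{(\sigma',\tau_{\delta x}]}\,dM$. We have $\N(M')\le\delta x$. Moreover, $M'$ is a martingale with the same bracket under $\PP(\,\cdot\,|F)$, for the filtration $(\G_{u\vee\sigma'})_u$. So \eqref{L1} gives
\[
\PP\Big(F\cap\Big\{\sup_t\norm{Z'_t}>x\Big\}\Big)\le C\delta\,\PP(F).
\]
On $F\cap\{R\le\delta x\}$ we have $\tau_{\delta x}=1$, $\norm{Z_\sigma}\le2x$ and
\[
Z_t=e^{(t-\sigma)A}Z_\sigma+Z'_t,\quad t\ge\sigma.
\]
Indeed, this identity holds path by path for the approximations \eqref{yosida}, and passes to the limit. Consequently
\[
\PP\big(Z^*>(2K+1)x,\ R\le\delta x\big)\le C\delta\,\PP(Z^*>x),\quad x>0.
\]
Choose $\delta$ so that $(2K+1)^pC\delta\le\frac12$. Integrating against $px^{p-1}dx$, as in \cite[Lemma 7.1]{Bur}, we obtain $\E[(Z^*)^p]\le2(2K+1)^p\delta^{-p}\,\E[R^p]$.
\end{proof}

With the clock $\ell_t=t$, Theorem \ref{clock} solves the second problem of the Introduction. Inequality \eqref{kunita} below is a Bichteler--Jacod inequality, which is proved in \cite{MPR} for quasi--contractive semigroups.

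\begin{corollary}\label{levy}
Let $A$ be the generator of an arbitrary $C_0$--semigroup on $H$.
\begin{enumerate}
\item If $\ell_t=t$, $p>2$ and $\int_0^Ta_s^{p/2}ds<\infty$ a.s., then $Z$ has a c\`adl\`ag modification and
\begin{equation}\label{kunita}
\E\Big[\sup_{t\le T}\norm{Z_t}^p\Big]\le C\,\E\Big[T^{\frac p2-1}\int_0^Ta_s^{p/2}\,ds+\sum_{s\le T}\norm{\Delta M_s}^p\Big].
\end{equation}
\item Let $\Lambda$ be any $U$--valued L\'evy process, and let $\Phi$ be a strongly predictable, $\mathcal L(U,H)$--valued process with bounded paths. Then $\int_0^te^{(t-s)A}\Phi_s\,d\Lambda_s$ has a c\`adl\`ag modification.
\item Let $W$ be a cylindrical Wiener process on $U$ and $\tilde N$ a compensated Poisson random measure with intensity $dt\,\nu(dz)$. Let $B\colon H\to H$, $G\colon H\to\mathcal L_2(U,H)$ and $\Gamma\colon H\to L^2(\nu;H)$ be Lipschitz, with $\Gamma(x,z)$ jointly measurable. Then
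\[
dX_t=\big(AX_t+B(X_t)\big)dt+G(X_t)\,dW_t+\int\Gamma(X_{t-},z)\,\tilde N(dt,dz),\quad X_0=x\in H,
\]
has a unique adapted, c\`adl\`ag mild solution with $\E[\sup_{t\le T}\norm{X_t}^2]<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from \eqref{max} and \eqref{orlicz} with $r=p/2$.

For the second one, write $\Lambda$ as the sum of a drift, a compound Poisson process and a square integrable L\'evy martingale. The first two terms give c\`adl\`ag convolutions path by path. The third one gives a martingale whose bracket density is at most a constant times $\norm\Phi^2$, so Hypothesis \eqref{H1} holds.

For the third assertion, note that $\E[\sup_s\norm{\Delta M_s}^2]\le\E\br M_T$. Hence \eqref{max} and \eqref{orlicz} give
\[
\E\Big[\sup_{t\le T}\norm{Z_t}^2\Big]\le CT\,\E\big[\norm a_{L^\infty(0,T)}\big].
\]
On a short interval, whose length does not depend on the initial datum, the mild formulation therefore defines a contraction on the adapted c\`adl\`ag processes with the norm $\E[\sup_t\norm{X_t}^2]^{1/2}$. We then iterate in time.
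\end{proof}

\begin{rem}\label{det}
No logarithm is needed if the quadratic variation is itself known in advance. For instance, let $W$ be a Wiener noise and let $\Phi\in L^2(0,T;\mathcal L_2(U,H))$ be deterministic. Take $\ell_t=\int_0^t(\norm{\Phi_s}^2+\epsilon)\,ds$ and $M_u=\int_0^{\gamma_u}\Phi\,dW$, so that $a\le1$. Theorem \ref{clock} gives a continuous convolution and, letting $\epsilon\downarrow0$, the inequality \eqref{classical}, for every semigroup.
\end{rem}

\subsection{Subordinated cylindrical Wiener process}
Let $W$ be a cylindrical Wiener process on $U$. Let $L$ be an independent subordinator with $\E[e^{-uL_t}]=e^{-tu^\alpha}$, where $\alpha\in(0,1]$. For $\alpha<1$ it has no drift, and its L\'evy measure is $c_\alpha r^{-1-\alpha}dr$. Denote by $\mathbb F=(\mathcal F_t)_t$ the augmented filtration of $(L,W_L)$. Let $\Phi$ be an $\mathbb F$--predictable process with values in $\mathcal L_2(U,H)$; we write $\norm\Phi$ for its Hilbert--Schmidt norm.

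We freeze the subordinator, as in \cite{Bondi,Z}, by taking for $(\G_u)$ the augmentation of $\sigma(L)\vee\sigma(W_v,\,v\le u)$. Then $W$ is a $(\G_u)$--Wiener process, $L$ is a clock, and $\mathcal F_t\subset\G_{L_t}$. Since $1_{(s,t]}(\gamma_u)=1_{(L_s,L_t]}(u)$, the process $u\mapsto\Phi_{\gamma_u}$, set equal to zero after $L_T$, is $(\G_u)$--predictable. Also,
\begin{equation}\label{cov}
\int_0^{L_T}f(\gamma_u)\,du=\int_0^Tf(s)\,dL_s\quad\text{for every Borel }f\ge0.
\end{equation}

Suppose that $\int_0^T\norm{\Phi_s}^{2\alpha}ds<\infty$ a.s. Then $\int_0^T\norm{\Phi_s}^2dL_s<\infty$ a.s., because for $\alpha<1$ the integral $\int_0^\infty(1\wedge x^2r)\,r^{-1-\alpha}dr$ is a multiple of $x^{2\alpha}$. Hence
\begin{equation}\label{Msub}
M_u\coloneqq\int_0^u\Phi_{\gamma_v}\,dW_v
\end{equation}
is a \emph{continuous} local martingale with $a_u=\norm{\Phi_{\gamma_u}}^2$. We define the convolution \eqref{conv} by \eqref{Zdef}, with $\ell=L$. On elementary integrands this is the usual integral with respect to $W_L$; compare \cite[Section 3.1]{Bondi}.

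\begin{theorem}\label{sub}
Let $A$ be the generator of an arbitrary $C_0$--semigroup on $H$.
\begin{enumerate}
\item Let $\alpha\in(0,1]$. If $\int_0^T\Psi(\norm{\Phi_s}^2)\,dL_s<\infty$ a.s., then the convolution \eqref{conv} has a c\`adl\`ag modification, and for every $p>0$
\begin{equation}\label{maxsub}
\E\Big[\sup_{t\le T}\norm{Z_t}^p\Big]\le C\,\E\big[\N(M)^p\big]\le C\,\E\Big[L_T^{p/2}\sup_{s\le T}\norm{\Phi_s}^p\Big].
\end{equation}
\item Let $\alpha\in(\frac12,1]$ and assume that
\begin{equation}\label{H2}\tag{ii}
\int_0^T\norm{\Phi_s}^{2\alpha}\log^\theta(e+\norm{\Phi_s})\,ds<\infty\quad\text{a.s.}
\end{equation}
for some $\theta>2\alpha-1$. Then \eqref{conv} has a c\`adl\`ag modification, which is continuous if $\alpha=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case, Hypothesis \eqref{H1} holds by \eqref{cov}. The jumps of $M_L$ are bounded by $2\sup_u\norm{M_u}$, and $M$ is continuous. So the Burkholder--Davis--Gundy inequality and \eqref{orlicz} bound the last term of \eqref{max} by $C\,\E[\N(M)^p]$. This proves \eqref{maxsub}.

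For $\alpha=1$, the second assertion is Theorem \ref{clock} with $\rho=\theta$. Let then $\alpha\in(\frac12,1)$. By stopping $\Phi$, we may assume that the integral in \eqref{H2} is bounded by a constant. Choose $\rho\coloneqq\theta/(2\alpha-1)>1$ and put
\[
w_s\coloneqq\log^\rho(e+\norm{\Phi_s}),\qquad r_s\coloneqq(\norm{\Phi_s}w_s)^{-2},\qquad\chi_s\coloneqq1_{\{\Delta L_s>r_s\}}.
\]
Since $\frac12<\alpha<1$, the two integrals
\[
\int_0^{r_s}\norm{\Phi_s}^2w_s\,r\,\frac{dr}{r^{1+\alpha}}\qquad\text{and}\qquad\int_{r_s}^\infty\norm{\Phi_s}\sqrt r\,\frac{dr}{r^{1+\alpha}}
\]
are finite multiples of $\norm{\Phi_s}^{2\alpha}w_s^{2\alpha-1}$, which is the integrand in \eqref{H2}. The compensation formula for the jumps of $L$ yields
\begin{equation}\label{two}
\E\int_0^T(1-\chi_s)\norm{\Phi_s}^2w_s\,dL_s<\infty,\qquad\E\sum_{s\le T}\chi_s\norm{\Phi_s}\sqrt{\Delta L_s}<\infty.
\end{equation}

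The indicator $\chi$ depends on the size of the current jump, so it is not $\mathbb F$--predictable. However, $u\mapsto\chi_{\gamma_u}$ is $(\G_u)$--predictable, because $L$ is $\G_0$--measurable. We may therefore split \eqref{Msub} according to $\Phi=(1-\chi)\Phi+\chi\Phi$.

By \eqref{cov} and the first bound in \eqref{two}, the first part satisfies Hypothesis \eqref{H1}. Thus its convolution has a c\`adl\`ag modification. The convolution of the second part is
\begin{equation}\label{series}
\sum_{s\le t}e^{(t-s)A}\chi_s\Phi_s\big(W_{L_s}-W_{L_{s-}}\big).
\end{equation}
Enumerate the jump times of $L$ by $\G_0$--measurable random variables. At such a time $s$, the operator $\chi_s\Phi_s$ is $\G_{L_{s-}}$--measurable. So the conditional mean of $\norm{\chi_s\Phi_s(W_{L_s}-W_{L_{s-}})}$ is at most $\chi_s\norm{\Phi_s}\sqrt{\Delta L_s}$. By the second bound in \eqref{two}, the series \eqref{series} converges a.s.\ uniformly in $t$, and its sum is c\`adl\`ag.
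\end{proof}

\begin{example}\label{ex1}
Take $U=H$ and a nonnegative, trace class operator $Q$. Consider the Ornstein--Uhlenbeck equation
\[
dX_t=AX_t\,dt+\sqrt Q\,dW_{L_t},\quad X_0=x.
\]
We assume neither that $A$ is selfadjoint nor that it commutes with $Q$. For every $\alpha\in(0,1]$ the mild solution is c\`adl\`ag in $H$. Since $L_T\sim T^{1/\alpha}L_1$, inequality \eqref{maxsub} gives
\[
\E\Big[\sup_{t\le T}\norm{X_t-e^{tA}x}^p\Big]\le C\,\E\big[L_1^{p/2}\big]\,(\tr Q)^{p/2}\,T^{p/(2\alpha)},\quad0<p<2\alpha.
\]
The powers of $T$ and $\tr Q$ are the same as for $A=0$, and the semigroup enters only through $K$.
\end{example}

\section{Optimality of the Logarithmic Conditions}\label{sec2}
In this section $U=\mathbb R$, so that $\Phi$ takes values in $H$, and $T=1$. Both results rest on the same mechanism. The integrand injects a short burst of noise and then looks at its sign. If the sign is negative it pauses, so that the semigroup damps the burst; otherwise it goes on at once. The bursts become shorter and shorter, and at the final, random time their contributions are no longer centered.

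\subsection{A convolution with unbounded paths}
Fix $\beta\in(0,1)$. Let $H_\beta$ be the closed span of the functions $f_k(x)\coloneqq\cos kx$, $k\ge1$, in $L^2((0,\pi),x^{-\beta}dx)$. Clearly $\sup_k\norm{f_k}<\infty$. The partial sum operators of the Fourier series are uniformly bounded on $L^2((-\pi,\pi),|x|^{-\beta}dx)$; see \cite{Bab}, or \cite{HMW} for general $A_2$ weights. Hence $(f_k)_k$ is a Schauder basis of $H_\beta$, and its partial sum projections satisfy $\norm{\Pi_n}\le C_\beta$.

Put $\lambda_k\coloneqq4^k$. On the complexification of $H_\beta$, define
\begin{equation}\label{semigroup}
e^{zA}\coloneqq\sum_{n\ge1}\big(e^{-\lambda_nz}-e^{-\lambda_{n+1}z}\big)\Pi_n,\quad\operatorname{Re}z>0.
\end{equation}
The series converges in operator norm, and
\[
e^{zA}f_k=e^{-\lambda_kz}f_k,\qquad\norm{e^{zA}}\le C_\beta\int_4^\infty|z|e^{-r\operatorname{Re}z}dr=C_\beta\frac{|z|}{\operatorname{Re}z}\,e^{-4\operatorname{Re}z}.
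\]
So \eqref{semigroup} is a compact, exponentially stable, analytic $C_0$--semigroup.

We will test vectors of $H_\beta$ with the functionals $\varphi_n(f)\coloneqq n\int_0^{1/n}f(x)\,dx$. The Cauchy--Schwarz inequality and a direct computation give
\begin{equation}\label{test}
|\varphi_n(f)|\le n^{(1-\beta)/2}\norm f,\qquad\varphi_n(f_k)=\frac{\sin(k/n)}{k/n}.
\end{equation}
For $1\le k\le n$, the last quantity decreases in $k$ and lies in $[\frac12,1]$.

\begin{theorem}\label{counter}
Let $\alpha\in(\frac12,1]$ and $0\le\theta<2\alpha-1$. There exist $\beta\in(0,1)$ and an $\mathbb F$--predictable, $H_\beta$--valued process $\Phi$ with the following properties. The integral in \eqref{H2} is bounded by a deterministic constant. For the semigroup \eqref{semigroup}, every modification of the convolution \eqref{conv} has a.s.\ unbounded paths on $[0,1]$.

In particular, for $\alpha=1$, the convolution has no continuous modification and \eqref{classical} fails.
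\end{theorem}
\begin{proof}
Choose $\kappa$ and $\beta$ such that
\begin{equation}\label{choice}
\frac{1+\theta}{2\alpha}<\kappa<1,\qquad\frac{1-\beta}2<1-\kappa.
\end{equation}
Set $\sigma_1\coloneqq0$ and define recursively
\[
\eta_k\coloneqq\lambda_k^{1/(2\alpha)}\int_{\sigma_k}^{\sigma_k+\lambda_k^{-1}}e^{-\lambda_k(\sigma_k+\lambda_k^{-1}-s)}\,dW_{L_s},\qquad\sigma_{k+1}\coloneqq\sigma_k+\lambda_k^{-1}\big(1+1_{\{\eta_k<0\}}\big).
\]
Each $\sigma_k$ is an $\mathbb F$--stopping time with finitely many values, and $\sigma_k\le2\sum_j4^{-j}=\frac23$.

The process $W_L$ is a L\'evy process, self--similar of index $1/(2\alpha)$. So the $\eta_k$ are independent, with the law of $\int_0^1e^{-(1-s)}dW_{L_s}$. Conditionally on $L$, the latter variable is a centered Gaussian with variance in $(0,L_1]$. Since $\alpha>\frac12$, we have $\E[\sqrt{L_1}]<\infty$. Thus $\eta_k$ is symmetric and $0<\E|\eta_k|<\infty$.

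Define the predictable process
\[
\Phi_t\coloneqq\sum_{k\ge1}k^{-\kappa}\lambda_k^{1/(2\alpha)}f_k\,1_{(\sigma_k,\sigma_k+\lambda_k^{-1}]}(t).
\]
On the $k$--th interval, $\log(e+\norm{\Phi_t})\le Ck$. So the integral in \eqref{H2} is at most $C\sum_kk^{\theta-2\alpha\kappa}$, which is finite by \eqref{choice}.

Let $Z$ be any modification of the convolution. As $\sigma_{n+1}$ takes finitely many values, we may compute $Z_{\sigma_{n+1}}$ separately on each event $\{\sigma_{n+1}=t\}$. Almost surely, for all $n$,
\[
Z_{\sigma_{n+1}}=\sum_{k=1}^nk^{-\kappa}\,\eta_k\exp\big\{-1_{\{\eta_k<0\}}-\lambda_k(\sigma_{n+1}-\sigma_{k+1})\big\}f_k.
\]
Here $0\le\lambda_k(\sigma_{n+1}-\sigma_{k+1})\le2\lambda_k\sum_{j>k}4^{-j}=\frac23$. Hence the coefficient of $f_k$ is at least $k^{-\kappa}\zeta_k$, where
\[
\zeta_k\coloneqq e^{-2/3}\eta_k^+-e^{-1}\eta_k^-.
\]
The $\zeta_k$ are independent, identically distributed and integrable, with mean $\mu>0$. By the strong law of large numbers, there is a finite random variable $S\ge0$ such that $\sum_{j\le k}\zeta_j\ge\frac\mu2k-S$ for all $k$.

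The weights $k^{-\kappa}\varphi_n(f_k)$, $1\le k\le n$, are decreasing and lie in $[\frac12n^{-\kappa},1]$. Summation by parts gives
\[
\varphi_n(Z_{\sigma_{n+1}})\ge\sum_{k=1}^nk^{-\kappa}\varphi_n(f_k)\,\zeta_k\ge\frac\mu2\sum_{k=1}^nk^{-\kappa}\varphi_n(f_k)-S\ge\frac\mu4\,n^{1-\kappa}-S.
\]
By \eqref{test} and \eqref{choice}, we conclude that
\begin{equation}\label{growth}
\norm{Z_{\sigma_{n+1}}}\ge n^{-(1-\beta)/2}\Big(\frac\mu4\,n^{1-\kappa}-S\Big)\underset{n\to\infty}{\longrightarrow}\infty\quad\text{a.s.}\qedhere
\end{equation}
\end{proof}

\begin{rem}
Theorems \ref{sub} and \ref{counter} show that $2\alpha-1$ is the critical exponent in Hypothesis \eqref{H2}. With $\alpha=1$, they also show that $\rho>1$ cannot be replaced by any $\rho<1$ in Hypothesis \eqref{H1}. Our arguments give no answer at the critical values themselves.
\end{rem}

\subsection{Analytic semigroups}
Now let $\alpha=1$ and let $H$ be a complex Hilbert space, regarded as a real one for the purposes of stochastic integration. We say that $A$ has the \emph{maximal property} if there is a constant $C$ such that, for every predictable $\Phi$ with $\E\int_0^1\norm{\Phi_s}^2ds<\infty$, the convolution has a continuous modification satisfying \eqref{classical}.

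We use the following theorem of McIntosh \cite{McI}; see also \cite[Section 7.3]{Haase}. Let $B$ be an injective, sectorial operator on $H$. Call $\psi$ \emph{admissible} if it is nonzero, holomorphic on a sector larger than that of $B$, and $|\psi(z)|\le C\min(|z|,|z|^{-1})^\epsilon$ there, for some $\epsilon>0$. Suppose that
\begin{equation}\label{square}
\int_0^\infty\norm{\psi(tB)y}^2\frac{dt}t\le C\norm y^2,\quad y\in H,
\end{equation}
holds for one admissible $\psi$, both for $B$ and for $B^*$. Then, for every admissible $\psi$, the left--hand side of \eqref{square} is equivalent to $\norm y^2$.

\begin{theorem}\label{analytic}
Let $A$ generate an analytic semigroup on $H$. Both $A$ and $A^*$ have the maximal property if and only if the semigroup is quasi--contractive in an equivalent Hilbert norm.
\end{theorem}
\begin{proof}
If such a norm exists, the adjoint semigroup is quasi--contractive in the dual norm. Both maximal properties then follow from \cite{Kot,HS}.

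Conversely, note that the maximal property is unchanged if we subtract a constant $\omega$ from $A$: it suffices to multiply $\Phi_s$ by $e^{\omega s}$. So we may assume that $-A$ is invertible and sectorial of angle less than $\pi/2$. We claim that the maximal property of $A$ implies \eqref{square} for $B=-A^*$ and the admissible function $\psi(z)\coloneqq(1-e^{-z})^2/z$.

Fix $s\in(\frac14,\frac12]$ and put $h_k\coloneqq s2^{-k}$. Let $x_1,x_2,\ldots\in H$, with $x_k=0$ for $k>m$. Given $n\ge m$ and $0<\epsilon\le1/(2n)$, set $\sigma_1\coloneqq0$ and
\[
\eta_k\coloneqq\frac{W_{\sigma_k+\epsilon}-W_{\sigma_k}}{\sqrt\epsilon},\qquad\sigma_{k+1}\coloneqq\sigma_k+\epsilon+h_k1_{\{\eta_k<0\}},\qquad\Phi\coloneqq\sum_{k=1}^n\frac{x_k}{\sqrt\epsilon}\,1_{(\sigma_k,\sigma_k+\epsilon]}.
\]
The $\eta_k$ are independent standard Gaussians and $\sigma_{n+1}\le1$. The maximal property gives
\begin{equation}\label{mean}
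\norm{\E[Z_{\sigma_{n+1}}]}^2\le C\sum_k\norm{x_k}^2.
\end{equation}
On the other hand,
\[
Z_{\sigma_{n+1}}=\sum_{k=1}^m\exp\Big\{\Big((n-k)\epsilon+\sum_{j=k}^nh_j1_{\{\eta_j<0\}}\Big)A\Big\}(\eta_kx_k+R_k),
\]
where $\E\norm{R_k}^2\le\sup_{r\le\epsilon}\norm{e^{rA}x_k-x_k}^2$.

We let first $\epsilon\downarrow0$ and then $n\to\infty$. The variable $\sum_{j>k}h_j1_{\{\eta_j<0\}}$ is independent of $\eta_k$ and uniformly distributed on $[0,h_k]$. Moreover,
\[
\E\big[\eta_k\exp\{h_k1_{\{\eta_k<0\}}A\}\big]=(2\pi)^{-1/2}(\mathrm{Id}-e^{h_kA}).
\]
Hence $\sqrt{2\pi}\,\E[Z_{\sigma_{n+1}}]$ converges to
\[
\sum_{k=1}^m(\mathrm{Id}-e^{h_kA})\,\frac1{h_k}\int_0^{h_k}e^{rA}x_k\,dr=\sum_{k=1}^m\psi(-h_kA)\,x_k.
\]
By \eqref{mean} and duality,
\[
\sum_{k\ge1}\norm{\psi(-s2^{-k}A^*)y}^2\le C\norm y^2,\quad y\in H,
\]
with $C$ independent of $s$. Integrating against $ds/s$ over $(\frac14,\frac12]$, we bound the part of \eqref{square} with $t\le\frac14$. For $t>\frac14$ we have $\norm{\psi(-tA^*)}\le C/t$, because $A$ is invertible. The claim is proved.

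If also $A^*$ has the maximal property, then \eqref{square} holds for $-A$ as well. McIntosh's theorem, with the function $z^{1/2}e^{-z}$, shows that
\[
|y|^2\coloneqq\int_0^\infty\big\|(-A)^{1/2}e^{tA}y\big\|^2dt
\]
defines an equivalent Hilbert norm. As observed in \cite{LM}, the semigroup is contractive in this norm, since $|e^{rA}y|^2$ is the same integral taken over $(r,\infty)$.
\end{proof}

\begin{example}\label{ex2}
Take $\alpha=1$, $\theta=0$, $\kappa=\frac35$ and $\beta=\frac12$ in the proof of Theorem \ref{counter}. The space is a subspace of $L^2((0,\pi),x^{-1/2}dx)$, the noise is a single Brownian motion, and
\[
\Phi_t=k^{-3/5}\,2^k\cos(k\,\cdot)\quad\text{for }t\in(\sigma_k,\sigma_k+4^{-k}].
\]
\begin{itemize}
\item We have $\int_0^1\norm{\Phi_t}^2dt\le C\sum_kk^{-6/5}$, so that $\sup_t\E\norm{Z_t}^2<\infty$. Nevertheless, by \eqref{growth}, $\norm{Z_{\sigma_n}}$ grows a.s.\ at least like $n^{3/20}$.
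\item If the same bursts are placed on disjoint deterministic intervals, the convolution is continuous by Remark \ref{det}. The explosion is therefore due only to the dependence of the pauses on the noise.
\item By \cite{Kot} and the first point, this semigroup is not quasi--contractive in any equivalent Hilbert norm. Still, all the conclusions of Corollary \ref{levy} and Example \ref{ex1} hold for it.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{Bab}
{\sc Babenko, K. I.} (1948). On conjugate functions. \emph{Doklady Akademii Nauk SSSR, 62}, 157--160.

\bibitem{BC}
{\sc Baillon, J.-B., \& Cl\'ement, Ph.} (1991). Examples of unbounded imaginary powers of operators. \emph{Journal of Functional Analysis, 100}, 419--434.

\bibitem{Bondi}
{\sc Bondi, A.} (2021). Smoothing effect and derivative formulas for Ornstein--Uhlenbeck processes driven by subordinated cylindrical Brownian noises. \emph{arXiv preprint}.

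\bibitem{BGIPPZ}
{\sc Brze\'zniak, Z., Goldys, B., Imkeller, P., Peszat, S., Priola, E., \& Zabczyk, J.} (2010). Time irregularity of generalized Ornstein--Uhlenbeck processes. \emph{Comptes Rendus Math\'ematique, 348}, 273--276.

\bibitem{Bur}
{\sc Burkholder, D. L.} (1973). Distribution function inequalities for martingales. \emph{The Annals of Probability, 1}, 19--42.

\bibitem{DKZ}
{\sc Da Prato, G., Kwapie\'n, S., \& Zabczyk, J.} (1987). Regularity of solutions of linear stochastic equations in Hilbert spaces. \emph{Stochastics, 23}, 1--23.

\bibitem{DZ}
{\sc Da Prato, G., \& Zabczyk, J.} (1992). A note on stochastic convolution. \emph{Stochastic Analysis and Applications, 10}, 143--153.

\bibitem{DMN}
{\sc Dirksen, S., Maas, J., \& van Neerven, J.} (2013). Poisson stochastic integration in Banach spaces. \emph{Electronic Journal of Probability, 18}, no.~100.

\bibitem{Haase}
{\sc Haase, M.} (2006). \emph{The functional calculus for sectorial operators}. Birkh\"auser.

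\bibitem{HS}
{\sc Hausenblas, E., \& Seidler, J.} (2008). Stochastic convolutions driven by martingales: maximal inequalities and exponential integrability. \emph{Stochastic Analysis and Applications, 26}, 98--119.

\bibitem{HMW}
{\sc Hunt, R., Muckenhoupt, B., \& Wheeden, R.} (1973). Weighted norm inequalities for the conjugate function and Hilbert transform. \emph{Transactions of the American Mathematical Society, 176}, 227--251.

\bibitem{KS}
{\sc Kashin, B. S., \& Saakyan, A. A.} (1989). \emph{Orthogonal series}. American Mathematical Society.

\bibitem{Kot}
{\sc Kotelenez, P.} (1984). A stopped Doob inequality for stochastic convolution integrals and stochastic evolution equations. \emph{Stochastic Analysis and Applications, 2}, 245--265.

\bibitem{LM}
{\sc Le Merdy, C.} (1998). The similarity problem for bounded analytic semigroups on Hilbert space. \emph{Semigroup Forum, 56}, 205--224.

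\bibitem{MPR}
{\sc Marinelli, C., Pr\'ev\^ot, C., \& R\"ockner, M.} (2010). Regular dependence on initial data for stochastic evolution equations with multiplicative Poisson noise. \emph{Journal of Functional Analysis, 258}, 616--649.

\bibitem{McI}
{\sc McIntosh, A.} (1986). Operators which have an $H_\infty$ functional calculus. \emph{Proceedings of the Centre for Mathematical Analysis, Australian National University, 14}, 210--231.

\bibitem{Met}
{\sc M\'etivier, M.} (1982). \emph{Semimartingales: a course on stochastic processes}. De Gruyter.

\bibitem{NV}
{\sc van Neerven, J., \& Veraar, M.} (2020). Maximal inequalities for stochastic convolutions in $2$--smooth Banach spaces and applications to stochastic evolution equations. \emph{Philosophical Transactions of the Royal Society A, 378}, 20190622.

\bibitem{PZbook}
{\sc Peszat, S., \& Zabczyk, J.} (2007). \emph{Stochastic partial differential equations with L\'evy noise}. Cambridge University Press.

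\bibitem{PZ}
{\sc Peszat, S., \& Zabczyk, J.} (2013). Time regularity of solutions to linear equations with L\'evy noise in infinite dimensions. \emph{Stochastic Processes and their Applications, 123}, 719--751.

\bibitem{Pin}
{\sc Pinelis, I.} (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{The Annals of Probability, 22}, 1679--1706.

\bibitem{VW}
{\sc Veraar, M., \& Weis, L.} (2011). A note on maximal estimates for stochastic convolutions. \emph{Czechoslovak Mathematical Journal, 61}, 743--758.

\bibitem{Z}
{\sc Zhang, X.} (2013). Derivative formulas and gradient estimates for SDEs driven by $\alpha$--stable processes. \emph{Stochastic Processes and their Applications, 123}, 1213--1228.

\bibitem{ZBH}
{\sc Zhu, J., Brze\'zniak, Z., \& Hausenblas, E.} (2017). Maximal inequalities for stochastic convolutions driven by compensated Poisson random measures in Banach spaces. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques, 53}, 937--956.

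\end{thebibliography}
\end{document}
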